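\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\cK}{\mathcal K}
\newcommand{\by}{\mathbf y}
\newcommand{\ep}{\varepsilon}
\newcommand{\rhoi}{\rho^{in}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}

\title[Sharp mean-field rates for hybrid models]{Sharp rates in the mean-field limit for hybrid models of collective motion with chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ cells moving deterministically under a Lipschitz interaction and under the gradient of a diffusing chemical which they secrete. We estimate the quadratic Wasserstein distance between the law of $k$ cells and the $k$-th tensor power of the Vlasov--chemotaxis solution. If the initial density has finite Fisher information, this distance is $O(k/N)$ in every dimension and at every time, which is optimal in both $k$ and $N$. For general data the rate is governed by the Hellinger modulus of continuity of the initial law, and each order between $N^{-1/2}$ and $N^{-1}$ occurs. Discontinuous chemical sources are covered up to a factor $N^{o(1)}$. The proof compares the cells, to order $1/N$, with a randomly forced Vlasov equation.
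\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cells migrating in a group respond to their neighbours in two ways. They align with, attract or repel each other directly, as in the Cucker--Smale model \cite{CS}. They also follow a chemical signal which the group itself releases. Hybrid models describe the cells by ordinary differential equations and the signal by a diffusion equation. A typical example is \cite{DC}, where Cucker--Smale alignment is coupled to a signal produced on a ball around each cell.

Natalini and Paul \cite{NP} studied the mean-field limit of the following class of such systems, with $z_i=(x_i,v_i)\in\bR^{2d}$:
\[
(P)\quad\left\{
\begin{aligned}
&\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\gamma(v_i-v_j,x_i-x_j)+\eta\nabla\varphi^t(x_i)+F_{ext}(x_i),\\
&\partial_t\varphi^t=D\Delta\varphi^t-\kappa\varphi^t+\frac1N\sum_{j=1}^N\chi(\cdot-x_j(t)),\qquad\varphi^0=\varphi^{in}.
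\end{aligned}\right.
\]
The initial states $y_i=z_i(0)$ are independent with law $\rhoi$. We write $\rho^t_{N;k}$ for the law of $(z_1(t),\dots,z_k(t))$. The limit system is\footnote{The sign of the force term is the one dictated by $(P)$. A function of $x$ alone is convolved with the spatial marginal of a measure.}
\[
(V)\quad\left\{
\begin{aligned}
&\partial_t\rho^t+v\cdot\nabla_x\rho^t+\nabla_v\cdot\big((\gamma*\rho^t+\eta\nabla\psi^t+F_{ext})\rho^t\big)=0,&&\rho^0=\rhoi,\\
&\partial_t\psi^t=D\Delta\psi^t-\kappa\psi^t+\chi*\rho^t,&&\psi^0=\varphi^{in}.
\end{aligned}\right.
\]
For Lipschitz $\gamma$ and $\nabla\chi$ and compactly supported $\rhoi$, the main theorem of \cite{NP} states that
\begin{equation}\label{old}
W_2(\rho^t_{N;1},\rho^t)^2,\quad \bE\|\nabla\varphi^t-\nabla\psi^t\|_{L^\infty}^2\ \le\ e^{e^{Ct}}\times
\begin{cases}N^{-1/2}&d=1,\\ N^{-1/2}\log N&d=2,\\ N^{-1/d}&d>2.\end{cases}
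\end{equation}
These rates come from the Fournier--Guillin bound for empirical measures \cite{FG}. So do the recent rates of Le Meur \cite{LM} for general systems with memory.

It is classical that pairwise Lipschitz interactions allow the dimension-free bound $W_2=O(N^{-1/2})$, by Sznitman's coupling \cite{Sz}. See \cite{NP2,NS} for Cucker--Smale models and \cite{BF} for a first order stochastic model with chemotaxis. The rate $N^{-1}$ is more delicate, and the closest results we know are the following.
\begin{itemize}
\item For diffusions, Lacker \cite{La} obtained the sharp order $k/N$ through relative entropy; see also \cite{AL}. The noise is essential to that argument.
\item For Newtonian dynamics without noise or memory, Duerinckx \cite{Du} proved the rate $N^{-1}$ for the first marginal in $W^{-2-\delta,1}$, for forces in $W^{2+\delta,\infty}$.
\item In the same setting, Khoury and Jabin \cite{KJ} proved the rate $N^{-1}$ in total variation, for fixed $k$ and on a short time interval. They assume a force in $W^{1,\infty}\cap H^2$ and a positive limit density with weighted derivatives up to order three. Their distance is not controlled by ours. Conversely, a bound $N^{-1}$ in total variation only yields $N^{-1/2}$ for $W_2$, even on a bounded set.
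\end{itemize}

In this paper we prove $W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})=O(k/N)$ for all times, under the Lipschitz hypotheses of \cite{NP}, as soon as $\sqrt{\rhoi}\in H^1$. We also show that the rate deteriorates for rougher data, and we find by how much. To our knowledge both facts are new even without chemotaxis. The hypotheses on $\chi$ are weakened as well, so as to include the indicator function of a ball.

Besides $(P)$ and $(V)$, the proof involves a third dynamics, a Vlasov equation with random forcing. Write $(V)$ as $\partial_t\rho+\Div((b_0+\cK[\rho])\rho)=0$, where $\cK$ is linear and contains the memory due to the chemical. Let $\bar\mu_N^t$ be the empirical measure of the characteristics of $(V)$ issued from $y_1,\dots,y_N$. The third dynamics is
\[
(FV)\qquad\partial_t\sigma+\Div\big((b_0+\cK[\sigma]+\zeta)\sigma\big)=0,\qquad\sigma^0=\rhoi,\qquad\zeta=\cK[\bar\mu_N-\rho].
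\]
The strategy consists of two comparisons:
\[
\rho^t_{N;k}\ \sim\ \bE\,(\sigma^t)^{\otimes k}\ \sim\ (\rho^t)^{\otimes k}.
\]
The first holds to order $k/N$ for every initial law. In the second, $\zeta$ is a centred force of size $N^{-1/2}$. After averaging, it acts only through its covariance with $\sigma$, which is small when $\rhoi$ is insensitive to small translations.

Several tools are borrowed. Expanding around the Vlasov flow goes back to Braun and Hepp \cite{BH}, and resampling the initial data is the basis of \cite{Du}. Lemma \ref{stable} is a variant of a bound of Feldman and Vondr\'ak \cite{FV} in learning theory, proved in the manner of \cite{BKZ}. The unequal weighting of positions and velocities is taken from Lazarovici and Pickl \cite{LP}.

\section{The main results}

We assume throughout that $\gamma$, $F_{ext}$ and $\nabla\varphi^{in}$ are Lipschitz, that $D,\kappa,\eta\ge0$, and that $\rhoi$ is a compactly supported probability measure on $\bR^{2d}$. The source $\chi$ has compact support and satisfies one of the following:
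\begin{itemize}
\item[(S1)] $\nabla\chi$ is Lipschitz (the case of \cite{NP});
\item[(S2)] $D>0$ and $\chi$ is H\"older continuous;
\item[(S3)] $D>0$ and $\chi$ is bounded and measurable.
\end{itemize}
The chemical is given by Duhamel's formula. A solution of $(V)$ is the pushforward of $\rhoi$ by a continuous family of its own characteristics. For Lipschitz fields this is the same as a compactly supported weak solution. Both $(P)$ and $(V)$ have unique global solutions (Section \ref{secexist}).

Let $H$ be the Hellinger distance, so that $H(f,g)=\|\sqrt f-\sqrt g\|_{L^2}$ for densities, and set
\[
\omega(\ep)=\sup_{|y|\le\ep}H\big(\rhoi,\rhoi(\cdot-y)\big)\le\sqrt2 .
\]
The distance $W_2$ on $\bR^{2dk}$ refers to the Euclidean norm, with no normalization in $k$.

\begin{Thm}\label{main}
For all $t\ge0$, $N\ge2$ and $1\le k\le N$,
\begin{equation}\label{mainW}
W_2\big(\rho^t_{N;k},(\rho^t)^{\otimes k}\big)^2\le\tau(t)\,\frac kN\,\min\big\{1,\ k\,\omega(N^{-1/2})^2\big\}.
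\end{equation}
Moreover,
\begin{equation}\label{mainC}
\bE\|\nabla\varphi^t-\nabla\psi^t\|_{L^\infty}^2\le\frac{\tau(t)}N,\qquad
\|\bE\nabla\varphi^t-\nabla\psi^t\|_{L^\infty}^2\le\frac{\tau(t)}N\,\omega(N^{-1/2})^2 .
\end{equation}
Here
\[
\tau(t)=\begin{cases}
e^{C(1+t)}&\text{under (S1) with }D+\kappa>0,\text{ or under (S2)},\\
e^{C(1+t)^{3/2}}&\text{under (S1) with }D=\kappa=0,\\
e^{C(1+t)\sqrt{\log N}}&\text{under (S3)}.
\end{cases}
\]
The constant $C$ depends only on $d,\gamma,F_{ext},\chi,\varphi^{in},D,\kappa,\eta$ and the radius of a ball centred at $0$ containing $\supp\rhoi$.
\end{Thm}

Under (S1) or (S2) this gives the following bounds at fixed $t$, in every dimension, to be compared with \eqref{old}. Under (S3) they hold up to a factor $N^{o(1)}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{initial law}&\omega(\ep)&W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})^2\\ \hline
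\text{arbitrary}&\le\sqrt2&O(k/N)\\
\text{absolutely continuous}&o(1)&o(1/N)\text{ for fixed }k\\
\text{density of bounded variation}&O(\ep^{1/2})&O(k^2/N^{3/2})\\
\sqrt{\rhoi}\in H^s,\ 0<s<1&O(\ep^s)&O(k^2/N^{1+s})\\
\sqrt{\rhoi}\in H^1,\text{ e.g. }\rhoi\in C^2_c&O(\ep)&O(k^2/N^2)
\end{array}
\]
The first line is what the classical coupling gives. The gain over it lies in the factor $\omega$.

\begin{Cor}[Hydrodynamic Euler limit]\label{euler}
Let $\mu^{in}$ be a compactly supported probability density. Let $(\mu,u,\psi)$, with $u$ of class $C^1$ and uniformly Lipschitz in $x$, solve on $[0,T]$
\[
\left\{\begin{aligned}
&\partial_t\mu+\Div(\mu u)=0,\qquad\partial_t\psi=D\Delta\psi-\kappa\psi+\chi*\mu,\\
&\partial_tu+u\cdot\nabla u=\int\gamma(u(x)-u(x'),x-x')\mu(dx')+\eta\nabla\psi+F_{ext}\quad\text{on }\supp\mu^t,
\end{aligned}\right.
\]
with data $(\mu^{in},u^{in},\varphi^{in})$. Take $\rhoi=\mu^{in}(x)\delta(v-u^{in}(x))$. Then for $t\le T$,
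\[
W_2\Big(\rho^t_{N;k},\big(\mu^t(x)\delta(v-u^t(x))\big)^{\otimes k}\Big)^2\le\tau(t)\frac kN,\qquad\bE\|\nabla\varphi^t-\nabla\psi^t\|^2_{L^\infty}\le\frac{\tau(t)}N .
\]
\end{Cor}

\begin{Thm}[Optimality]\label{sharp}
In (i)--(iii) take $\gamma(v,x)=-v$, $\eta=0$, $F_{ext}=0$ and any $t>0$. The constants $c>0$ do not depend on $k$ or $N$.
\begin{itemize}
\item[(i)] If the velocity marginal of $\rhoi$ is not a Dirac mass, then $W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})^2\ge c\,k^2/N^2$.
\item[(ii)] For each $s\in(0,1)$ there is $\rhoi$ with $\omega(\ep)=O(\ep^s)$ and $W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})^2\ge c\,k/N^{1+s}$ for large $N$.
\item[(iii)] There are smooth data in Corollary \ref{euler} for which $W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})^2\ge c\,k/N$.
\item[(iv)] For every model satisfying (S1) with $\chi\not\equiv0$, and every $\rhoi$ whose spatial marginal is not a Dirac mass, there is $t_0>0$ such that $\bE\|\nabla\varphi^t-\nabla\psi^t\|_{L^\infty}^2\ge c\,t^2/N$ for $t\le t_0$ and all $N$.
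\end{itemize}
\end{Thm}

Thus the first and last lines of the table are optimal jointly in $k$ and $N$, and the exponent $1+s$ is optimal for fixed $k$. We do not claim optimality of the dependence on $k$ when $0<s<1$, nor of the factor $N^{o(1)}$ under (S3). Corollary \ref{euler} and Theorem \ref{sharp} are proved in Section \ref{sechydro}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T>0$ and let $\ep=N^{-1/2}$. Under (S3), we first discard from the memory the delays shorter than $r_0=N^{-2}$; they are restored in Step 5. Section \ref{secdiff} puts the system in an abstract form (A), after the change of variables $x\mapsto\lambda x$, with $\lambda\ge1$ given by \eqref{lambda}. This change decreases no distance and does not increase $\omega$, so we may work in the new variables. The constants hidden in the symbol $\lesssim$ are at most $e^{C\lambda(1+T)}$.

\smallskip
\emph{Step 1 [Section \ref{secPF}].} Let $Q_k^t=\bE(\sigma^t)^{\otimes k}$. Proposition \ref{PtoF} gives, for $t\le T$,
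\[
W_2(\rho^t_{N;k},Q^t_k)\lesssim k/N,\qquad W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})\lesssim\sqrt{k/N}.
\]

\emph{Step 2 [Section \ref{secFV}].} If the coefficients and $\rhoi$ are smooth, Proposition \ref{FtoV} gives
\[
W_2(Q_k^t,(\rho^t)^{\otimes k})\lesssim k\ep\,\omega(\ep),
\]
with a constant that does not depend on this smoothness.

\smallskip
\emph{Step 3 [particle density].} Since $\ep\lesssim\omega(\ep)$ by Lemma \ref{mollify}, the triangle inequality yields
\begin{equation}\label{step3}
W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})\lesssim k\ep\,\omega(\ep)
\end{equation}
in the smooth case. In general, convolve $b_0$, $K_r$ and $\rhoi$ with a mollifier of radius $\alpha\le1/L$, and subtract from each new kernel its value at $0$. Then (A) holds with $R+1$ in place of $R$, and $\omega$ does not increase. The fields change by at most $3L\alpha$, and the initial states can be coupled so that they move by at most $\alpha$. By Lemma \ref{flow}(ii),(iii), both measures in \eqref{step3} converge in $W_2$ as $\alpha\to0$ with $N$ fixed. Hence \eqref{step3} holds in general. Together with Step 1, it gives \eqref{mainW}.

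\smallskip
\emph{Step 4 [chemical density].} We return to the original variables. Let $\mu_N^t$ be the empirical measure of the $z_i(t)$, and let $\bar z_i=(\bar x_i,\bar v_i)$ be the characteristic of $(V)$ issued from $y_i$. By \eqref{duhamel},
\begin{equation}\label{chem}
\nabla\varphi^t-\nabla\psi^t=\int_0^tq_r*(\mu_N^{t-r}-\bar\mu_N^{t-r})\,dr+\int_0^tq_r*(\bar\mu_N^{t-r}-\rho^{t-r})\,dr.
\end{equation}
By \eqref{qbounds}, the first term is bounded by $C\lambda^2N^{-1}\sum_i\sup_{s\le T}|z_i(s)-\bar z_i(s)|$. This is $\lesssim\ep$ in mean square by Proposition \ref{strong}. The second term is an average of $N$ independent centred functions, each of norm at most $C\lambda^2(1+T)$ in $W^{1,p}(\bR^d)$. Its supremum is $\lesssim\ep$ in mean square by Lemma \ref{morrey}. Finally, $\bE\mu_N^s=\rho^s_{N;1}$, so
\[
\|\bE\nabla\varphi^t-\nabla\psi^t\|_{L^\infty}\le C\lambda^2\sup_{s\le t}W_1(\rho^s_{N;1},\rho^s)\lesssim\ep\,\omega(\ep).
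\]

\emph{Step 5 [bounded sources and growth in time].} Under (S3), Proposition \ref{rough} shows that restoring the short delays changes every trajectory, and both chemical gradients, by $\lesssim1/N$. This adds $\lesssim\sqrt k/N$ to the distance in \eqref{mainW}. All these errors are absorbed because $\ep\lesssim\omega(\ep)$. Taking $T=t$ and inserting the value of $\lambda$ gives the formula for $\tau$.
\end{proof}

\begin{Rmk}[Cucker--Smale interaction]
The kernel $\gamma(v,x)=-a(x)v$, with $a\ge0$ bounded and Lipschitz, is only locally Lipschitz. Suppose $F_{ext}$ and $\nabla\varphi^{in}$ are bounded, and replace $\gamma$ by the Lipschitz kernel $-a(x)\min(1,2M/|v|)v$. This alignment force does not increase the largest speed, and the other forces are bounded by $C(1+T)$. All speeds in $(P)$ and $(V)$ therefore stay below $M=C(1+T)^2$ on $[0,T]$, and the truncation is never active. The proof applies with $L=C(\lambda+M)$. So Theorem \ref{main} holds with $\tau(t)$ multiplied by $e^{C(1+t)^3}$.
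\end{Rmk}

\section{Technical preliminaries}

We write $n=2d$ and $p=n+3$. The closed ball of radius $R$ centred at $0$ is $B_R$. For a random variable, $\|X\|_q=(\bE|X|^q)^{1/q}$. Norms of functions are written $\|\cdot\|_{L^q}$.

\subsection{Wasserstein and Hellinger distances}
We use $W_1\le W_2$ and $|\int f\,d(\mu-\nu)|\le\Lip(f)W_1(\mu,\nu)$. For general measures, $H$ is computed from the densities with respect to any dominating measure. It is a distance, it does not increase when both measures are convolved with the same probability, and $H^2$ is jointly convex. Also
\begin{equation}\label{hell}
\|f-g\|_{L^1}\le2H(f,g),\qquad H(f^{\otimes k},g^{\otimes k})^2\le kH(f,g)^2 .
\end{equation}
A nonnegative $f\in C_c^2$ satisfies $|\nabla f|^2\le2\|\nabla^2f\|_{L^\infty}f$, so $\sqrt f$ is Lipschitz. Fix a smooth probability density $\theta$ supported in $B_1$, and let $\theta_\ep=\ep^{-n}\theta(\cdot/\ep)$.

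\begin{Lem}\label{mollify}
Let $\supp\rhoi\subset B_R$ and $0<\ep\le1\le R$. Then $\omega(\ep)\ge\ep/(3R)$. If $\rhoi$ is smooth, then $\rhoi_\ep=\rhoi*\theta_\ep$ satisfies
\[
W_1(\rhoi_\ep,\rhoi)\le\ep,\qquad H(\rhoi_\ep,\rhoi)\le\omega(\ep),\qquad\big\|\nabla\sqrt{\rhoi_\ep}\big\|_{L^2}\le C_d\,\omega(\ep)/\ep .
\]
\end{Lem}
\begin{proof}
A translation of length $3R$ makes the supports disjoint. It is a product of at most $4R/\ep$ translations of length at most $\ep$, so $\sqrt2\le4R\,\omega(\ep)/\ep$. The bound on $W_1$ is clear, and the bound on $H$ follows by convexity. Let $h=\sqrt{\rhoi}$. Since $\int\nabla\theta_\ep=0$,
\[
\nabla\rhoi_\ep(z)=\iint\nabla\theta_\ep(y)\theta_\ep(y')\big(h(z-y)^2-h(z-y')^2\big)dy\,dy'.
\]
Factoring the difference of squares and using the Cauchy--Schwarz inequality,
\[
|\nabla\rhoi_\ep(z)|^2\le4\rhoi_\ep(z)\iint\frac{|\nabla\theta_\ep(y)|^2}{\theta_\ep(y)}\theta_\ep(y')\big(h(z-y)-h(z-y')\big)^2dy\,dy'.
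\]
Divide by $4\rhoi_\ep(z)$ and integrate in $z$. The result is at most $4\omega(\ep)^2\ep^{-2}\int|\nabla\theta|^2/\theta$.
\end{proof}

\subsection{The diffusion term}\label{secdiff}
Let $q_r=e^{-\kappa r}\nabla e^{rD\Delta}\chi$. Duhamel's formula reads
\begin{equation}\label{duhamel}
\nabla\varphi^t=e^{-\kappa t}e^{tD\Delta}\nabla\varphi^{in}+\int_0^tq_r*\mu_N^{t-r}\,dr,
\end{equation}
and likewise for $\psi$ with $\rho$ in place of $\mu_N$.

Let $\ell\in\{p,\infty\}$. Under (S1), $\|q_r\|_{W^{1,\ell}}\le Ce^{-\kappa r}$. Whenever $D>0$, Young's inequality gives
\[
\|q_r\|_{L^\ell}\le Cr^{-1/2},\qquad\|\nabla q_r\|_{L^\ell}\le Cr^{-1},\qquad\|\nabla q_r\|_{L^\infty}\le Cr^{-1-d/2}.
\]
Under (S2) with exponent $\alpha$, we have $\|\chi(\cdot-y)-\chi\|_{L^\ell}\le C|y|^\alpha$. As the Hessian of the heat kernel has mean zero, $\|\nabla q_r\|_{L^\ell}\le Cr^{-1+\alpha/2}$ in that case.

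Under (S3) we choose $r_0\in(0,1/4]$ and replace $q_r$ by $0$ for $r\le r_0$. We call this the truncated system. Set
\begin{equation}\label{lambda}
\lambda=\begin{cases}1&\text{under (S1) with }D+\kappa>0,\text{ or (S2)},\\ \sqrt{1+T}&\text{under (S1) with }D=\kappa=0,\\ \sqrt{|\log r_0|}&\text{under (S3)}.\end{cases}
\end{equation}
In all cases
\begin{equation}\label{qbounds}
\int_0^T\Lip(q_r)dr\le C\lambda^2,\qquad\int_0^T\|q_r\|_{L^\infty}dr\le C(1+T),\qquad\int_0^T\|q_r\|_{W^{1,p}}dr\le C\lambda^2(1+T).
\end{equation}

We now pass to the variable $z=(\lambda x,v)$. Let $\pi=\delta_0+dr$ on $[0,T]$, and define
\begin{gather*}
K_0(z)=\big(0,\gamma(v,x)-\gamma(0,0)\big),\qquad K_r(z)=\big(0,\eta q_r(x)-\eta q_r(0)\big)\quad(r>0),\\
b_0(t,z)=\Big(\lambda v,\ F_{ext}(x)+\eta e^{-\kappa t}e^{tD\Delta}\nabla\varphi^{in}(x)+\gamma(0,0)+\eta\int_0^tq_r(0)dr\Big).
\end{gather*}
For a path of measures $m=(m^s)$ put
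\[
\cK[m](t,z)=\int_{[0,t]}(K_r*m^{t-r})(z)\,\pi(dr).
\]
Then $(P)$ becomes $\dot z_i=(b_0+\cK[\mu_N])(t,z_i)$, and $(V)$ is the continuity equation with field $b_0+\cK[\rho]$. By \eqref{qbounds}, the following holds with $L=C\lambda$ and $R=C\lambda(1+T)$.

\medskip
\noindent(A)\ \emph{$L,R\ge1$ and $\supp\rhoi\subset B_R$. The field $b_0(t,\cdot)$ is $L$-Lipschitz and divergence free, with $|b_0(t,0)|\le R$. The kernels satisfy $K_r(0)=0$ and $\int\Lip(K_r)\pi(dr)\le L$.}
\medskip

Sections \ref{secPF} and \ref{secFV} use nothing but (A). We write $X\lesssim X'$ if $X\le(Re^{L(1+T)})^cX'$ with $c$ depending only on $d$. For paths of probabilities $m$ and $m'$,
\begin{equation}\label{Kbounds}
\Lip\cK[m](t,\cdot)\le L,\qquad\|\cK[m-m'](t)\|_{L^\infty}\le L\sup_{s\le t}W_1(m^s,m'^s).
\end{equation}

\subsection{Propagation of Wasserstein type estimates}
Let $R_1=R(2+T)e^{3LT}$. Call a Borel field $g$ on $[0,T]\times\bR^n$ \emph{admissible} if it is $2L$-Lipschitz in $z$ and $|g|\le2LR_1$. For a probability $m$ on $B_{2R}$, consider
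\begin{equation}\label{floweq}
Y^t(y)=y+\int_0^t\big(b_0+\cK[Y\#m]+g\big)(s,Y^s(y))\,ds .
\end{equation}
Write $\|Y\|_*=\sup\{|Y^t(y)|:t\le T,\ |y|\le2R\}$. The next lemma, a form of Dobrushin's estimate \cite{Do}, is proved in Section \ref{secexist}.

\begin{Lem}\label{flow}
For admissible $g$, equation \eqref{floweq} has a unique continuous solution $Y[m,g]$. It is $e^{4Lt}$-Lipschitz in $y$, and the following hold.
\begin{itemize}
\item[(i)] $\|Y[m,0]\|_*\le R_1$, and $\|Y[m,g]\|_*\le R_*$ for some $R_*\lesssim1$ independent of $m$ and $g$. We set $B_*=B_{R_*}$.
\item[(ii)] $\|Y[m,g]-Y[m',g']\|_*\lesssim W_1(m,m')+\int_0^T\|(g-g')(t)\|_{L^\infty(B_*)}dt$.
\item[(iii)] Suppose that $Y'$, continuous on $[0,T]\times\supp m$, solves \eqref{floweq} with $g=0$ up to an additional integrand bounded by $e_0$. Then $|Y'-Y[m,0]|\le Te^{3LT}e_0$ on $[0,T]\times\supp m$. The same holds for $N$ labelled trajectories when $m$ is their initial empirical measure.
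\end{itemize}
\end{Lem}

\begin{Lem}\label{prop}
Let $b$ be a locally bounded field on $[0,T]\times\bR^j$, smooth in $z$ with bounded derivatives, and $2L$-Lipschitz in $z$. Let $P^s$ and $Q^s$ be weakly continuous paths of probabilities on a fixed ball, with $P^0=Q^0$. Assume that they solve the continuity equations with fields $b$ and $b+w$ respectively. Then
\[
W_2(Q^t,P^t)\le\int_0^te^{2L(t-s)}\|w(s)\|_{L^2(Q^s)}ds.
\]
\end{Lem}
\begin{proof}
We use \cite[Theorem 8.3.1]{AGS}: a weakly continuous solution of a continuity equation with field $u$ satisfies $W_2(\mu^0,\mu^t)\le\int_0^t\|u(s)\|_{L^2(\mu^s)}ds$.

Let $S_s$ be the flow of $b$ from time $s$ to time $t$, so that $(\partial_s+b\cdot\nabla)S_s=0$ and $\|dS_s\|\le e^{2L(t-s)}$. The path $S_s\#Q^s$ joins $P^t$ to $Q^t$. It solves the continuity equation with field $(dS_s\,w)\circ S_s^{-1}$, and the claim follows.
\end{proof}

\subsection{Two sampling estimates}
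We recall the Marcinkiewicz--Zygmund inequality. For independent, identically distributed (i.i.d.) centred vectors and $q\ge2$, it states that $\|\sum_{i\le k}X_i\|_q\le C_q\sqrt k\,\|X_1\|_q$.

\begin{Lem}\label{morrey}
Let $j\le n$, and let $U$ be $\bR^j$ or a ball of radius at least $1$ in $\bR^j$. Let $f_1,\dots,f_k$ be i.i.d. centred random functions with $\|f_i\|_{W^{1,p}(U)}\le A$. Then $\big\|\sup_U|\sum_if_i|\big\|_p\le C_dA\sqrt k$.
\end{Lem}
\begin{proof}
Since $p>j$, Morrey's inequality on unit balls gives $\sup_U|f|\le C_d\|f\|_{W^{1,p}(U)}$. Apply the Marcinkiewicz--Zygmund inequality to $\sum f_i(z)$ and $\sum\nabla f_i(z)$, and integrate the $p$-th powers over $U$.
\end{proof}

In the second estimate the function being sampled depends on the sample. The proof is in Appendix \ref{app}.

\begin{Lem}\label{stable}
Let $\by=(y_1,\dots,y_N)$ have law $(\rhoi)^{\otimes N}$, and fix an index $i$. Let $G(\by,y)$ be bounded, measurable and vector valued, all variables ranging over $\supp\rhoi$. Assume that $|G(\by,y)|\le M(\by)$. Assume also that changing one coordinate $y_j$ of $\by$, with $j\ne i$, changes $G(\by,y)$ by at most $\beta$. Then
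\[
\Big\|\frac1N\sum_{j=1}^NG(\by,y_j)-\int G(\by,y)\rhoi(dy)\Big\|_2\le4\beta+\frac{4\|M\|_2}{\sqrt N}.
\]
\end{Lem}

\section{From particles to forced Vlasov}\label{secPF}

In this section we show that the particles follow the flow of $(FV)$ up to an error $1/N$. No regularity of $\rhoi$ is needed. Recall that $\ep=N^{-1/2}$.

Let $\bar Y=Y[\rhoi,0]$, so that $\rho^t=\bar Y^t\#\rhoi$ and $\bar z_i(t)=\bar Y^t(y_i)$. The forcing $\zeta=\cK[\bar\mu_N-\rho]$ equals $\frac1N\sum_jf(y_j)$, where
\[
f(y)(t,z)=\int_{[0,t]}\int\big(K_r(z-\bar Y^{t-r}(y))-K_r(z-\bar Y^{t-r}(y'))\big)\rhoi(dy')\pi(dr).
\]
The fields $f(y_j)$ are i.i.d., centred and admissible. Hence $\zeta$ is admissible, and we may define
\[
\hat Y=Y[\rhoi,\zeta],\qquad\sigma^t=\hat Y^t\#\rhoi,\qquad\hat z_i(t)=\hat Y^t(y_i),\qquad\Theta=\|\hat Y-\bar Y\|_* .
\]
Then $\sigma$ solves $(FV)$. Lemma \ref{morrey} and Lemma \ref{flow}(ii) give
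\begin{equation}\label{zeta}
\sup_{t\le T}\big\|\,\|\zeta(t)\|_{L^\infty(B_*)}\big\|_4\lesssim\ep,\qquad\|\Theta\|_4\lesssim\ep .
\end{equation}
If $\by'$ differs from $\by$ in one coordinate, then $|\zeta-\zeta'|\le4LR_1/N$. Therefore
\begin{equation}\label{onechange}
\|\hat Y-\hat Y'\|_*\lesssim1/N .
\end{equation}

\begin{Prop}\label{strong}
For every $i$,
\[
\Big\|\sup_{t\le T}|z_i(t)-\hat z_i(t)|\Big\|_2\lesssim\frac1N,\qquad\Big\|\sup_{t\le T}|z_i(t)-\bar z_i(t)|\Big\|_2\lesssim\frac1{\sqrt N}.
\]
\end{Prop}
\begin{proof}
Let $\hat\mu_N^t$ be the empirical measure of the $\hat z_j(t)$. By linearity of $\cK$,
\[
\frac{d\hat z_i}{dt}=(b_0+\cK[\hat\mu_N])(t,\hat z_i)-\mathcal E_i(t),\qquad\mathcal E_i(t)=\cK\big[(\hat\mu_N-\sigma)-(\bar\mu_N-\rho)\big](t,\hat z_i(t)).
\]
For fixed $t$, the error $\mathcal E_i(t)$ is the quantity estimated in Lemma \ref{stable}, with
\[
G(\by,y)=\int_{[0,t]}\Big(K_r\big(\hat Y^t(y_i)-\hat Y^{t-r}(y)\big)-K_r\big(\hat Y^t(y_i)-\bar Y^{t-r}(y)\big)\Big)\pi(dr).
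\]
We have $|G|\le L\Theta$. Changing $y_j$, with $j\ne i$, affects $G$ only through $\hat Y$, so we may take $\beta\lesssim1/N$ by \eqref{onechange}. Lemma \ref{stable} and \eqref{zeta} give $\|\mathcal E_i(t)\|_2\lesssim1/N$.

Let $e(t)=\max_i\|\sup_{s\le t}|z_i(s)-\hat z_i(s)|\|_2$. Subtract the equations for $z_i$ and $\hat z_i$. By \eqref{Kbounds} and Minkowski's inequality,
\[
e(t)\le\int_0^t\Big(3Le(s)+\max_i\|\mathcal E_i(s)\|_2\Big)ds .
\]
Gr\"onwall's lemma gives the first estimate. The second follows from $|\hat z_i-\bar z_i|\le\Theta$.
\end{proof}

\begin{Prop}\label{PtoF}
Let $Q_k^t=\bE(\sigma^t)^{\otimes k}$. For $t\le T$ and $1\le k\le N$,
\[
W_2(\rho^t_{N;k},Q_k^t)\lesssim k/N,\qquad W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})\lesssim\sqrt{k/N}.
\]
\end{Prop}
\begin{proof}
The $\bar z_i(t)$ are independent with law $\rho^t$, which gives the second estimate.

For the first, replace $y_1,\dots,y_k$ by independent copies $y_1',\dots,y'_k$, and let $\zeta'$ and $\hat Y'$ be the resulting forcing and flow. Then $\zeta-\zeta'=\frac1N\sum_{j\le k}(f(y_j)-f(y_j'))$. Lemmas \ref{morrey} and \ref{flow}(ii) give
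\[
\big\|\,\|\hat Y-\hat Y'\|_*\big\|_2\lesssim\sqrt k/N .
\]
The flow $\hat Y'$ has the law of $\hat Y$ and is independent of $(y_1,\dots,y_k)$. Hence $(\hat Y'^t(y_i))_{i\le k}$ has law $Q^t_k$. By Proposition \ref{strong},
\[
W_2(\rho^t_{N;k},Q_k^t)^2\le\sum_{i\le k}\|z_i(t)-\hat Y'^t(y_i)\|_2^2\lesssim k\Big(\frac1N+\frac{\sqrt k}N\Big)^2\lesssim\frac{k^2}{N^2}.\qedhere
\]
\end{proof}

\section{From forced Vlasov to Vlasov}\label{secFV}

In this section we estimate $W_2(Q_k^t,(\rho^t)^{\otimes k})$. As allowed by Step 3 of the proof of Theorem \ref{main}, we assume that $\rhoi$, $b_0$ and $K_r$ have been mollified. All flows are then smooth in $z$ and Lipschitz in $t$, and the square roots of all densities are Lipschitz with compact support. This justifies the computations below. The constants depend only on (A).

We first show that $\sigma^t$ is concentrated in Hellinger distance. Let $\rho_\ep$ solve $(V)$ with the datum $\rhoi_\ep$ of Lemma \ref{mollify}. Set $h_\ep=\sqrt{\rho_\ep}$ and $b_\ep=b_0+\cK[\rho_\ep]$.

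\begin{Lem}\label{fisher}
$\sup_{t\le T}\|\nabla h_\ep^t\|_{L^2}\lesssim\omega(\ep)/\ep$.
\end{Lem}
\begin{proof}
Let $Y$ be the flow of $b_\ep$ and let $J^t=\det dY^t=\exp\int_0^t\Div b_\ep(s,Y^s)ds$. Differentiate the identity $h_\ep^t\circ Y^t=h_\ep^0(J^t)^{-1/2}$ and use $\|dY^s(dY^t)^{-1}\|\le e^{2L(t-s)}$. This gives
\[
(J^t)^{1/2}\,|\nabla h_\ep^t|\circ Y^t\le e^{2Lt}|\nabla h^0_\ep|+\frac{h_\ep^0}2\int_0^te^{2L(t-s)}\|\nabla\Div b_\ep(s)\|_{L^\infty}ds .
\]
The $L^2$ norm of the left side is $\|\nabla h^t_\ep\|_{L^2}$. Let $I(t)=\sup_{s\le t}\|\nabla h^s_\ep\|_{L^2}$. Recall that $\Div b_0=0$, and put one derivative on the kernel and one on the density:
\[
\|\nabla\Div b_\ep(s)\|_{L^\infty}\le nL\sup_{s'\le s}\|\nabla\rho_\ep^{s'}\|_{L^1}\le2nL\,I(s).
\]
Thus $I(t)\le e^{2Lt}I(0)+nL\int_0^te^{2L(t-s)}I(s)ds$, and so $I(t)\le e^{(n+2)Lt}I(0)$. Lemma \ref{mollify} bounds $I(0)$.
\end{proof}

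\begin{Lem}\label{conc}
$\big\|\sup_{t\le T}H(\sigma^t,\rho_\ep^t)\big\|_4\lesssim\omega(\ep)$.
\end{Lem}
\begin{proof}
Let $\hat b=b_0+\cK[\sigma]+\zeta$ and $\xi=\hat b-b_\ep=\cK[\sigma-\rho_\ep]+\zeta$. The square root of a density transported by a field $b$ is annihilated by $\partial_t+b\cdot\nabla+\frac12\Div b$. Hence $u=\sqrt\sigma-h_\ep$ solves
\[
\partial_tu+\hat b\cdot\nabla u+\tfrac12u\Div\hat b=-\xi\cdot\nabla h_\ep-\tfrac12h_\ep\Div\xi .
\]
The operator $\hat b\cdot\nabla+\frac12\Div\hat b$ is antisymmetric in $L^2$. Also, by \eqref{hell},
\[
|\Div\cK[\sigma-\rho_\ep](s)|\le nL\sup_{s'\le s}\|\sigma^{s'}-\rho_\ep^{s'}\|_{L^1}\le2nL\sup_{s'\le s}\|u^{s'}\|_{L^2}.
\]
Since $h_\ep$ is supported in $B_*$ and has norm $1$ in $L^2$, the energy estimate and Gr\"onwall's lemma yield
\[
\sup_{t\le T}\|u^t\|_{L^2}\lesssim\omega(\ep)+\int_0^T\Big(\|\xi(s)\|_{L^\infty(B_*)}\|\nabla h_\ep^s\|_{L^2}+\|h^s_\ep\Div\zeta(s)\|_{L^2}\Big)ds .
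\]

We have $W_1(\sigma^s,\rho^s)\le\Theta$, and $W_1(\rho^s,\rho_\ep^s)\lesssim\ep$ by Lemma \ref{flow}. By \eqref{Kbounds} and \eqref{zeta}, $\big\|\,\|\xi(s)\|_{L^\infty(B_*)}\big\|_4\lesssim\ep$. By Lemma \ref{fisher}, the first term in the integral therefore contributes $\lesssim\omega(\ep)$.

For each $z$, $\Div\zeta(s,z)$ is an average of $N$ i.i.d. centred variables bounded by $2nL$. As $\rho_\ep$ is deterministic, Jensen's inequality gives
\[
\bE\|h^s_\ep\Div\zeta(s)\|_{L^2}^4\le\int\bE|\Div\zeta(s,z)|^4\rho_\ep^s(z)dz\lesssim\ep^4 .
\]
We conclude since $\ep\lesssim\omega(\ep)$.
\end{proof}

The last step is the reason for introducing $(FV)$. The divergence of a Lipschitz kernel is merely bounded, and in $(FV)$ it is only averaged over independent points or against a density.

\begin{Prop}\label{FtoV}
For $t\le T$ and $1\le k\le N$, we have $W_2(Q_k^t,(\rho^t)^{\otimes k})\lesssim k\ep\,\omega(\ep)$.
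\end{Prop}
\begin{proof}
Let $b=b_0+\cK[\rho]$. Since $\bE\zeta=0$, the field of $(FV)$ splits as
\[
\hat b=b+\cK[Q_1-\rho]+\tilde b,\qquad\tilde b=\hat b-\bE\hat b .
\]
We have $\hat b-b=\cK[\sigma-\rho]+\zeta$, so \eqref{Kbounds} and \eqref{zeta} give
\begin{equation}\label{btilde}
\sup_{t\le T}\big\|\,\|\tilde b(t)\|_{L^\infty(B_*)}\big\|_4\lesssim\ep .
\end{equation}
Average the continuity equation satisfied by $\sigma^{\otimes k}$. We find that $Q_k$ solves the continuity equation on $\bR^{nk}$ whose field has $i$-th component
\[
b(t,z_i)+\cK[Q_1-\rho](t,z_i)+w_i,\qquad w_i=\frac{\bE\big[\tilde b(t,z_i)\,(\sigma^t)^{\otimes k}\big]}{Q^t_k},
\]
with $w_i=0$ where $Q^t_k=0$.

Fix $t$. Let $\sigma'$ be an independent copy of $\sigma$, and set $S=\sqrt{\sigma^{\otimes k}}$ and $S'=\sqrt{\sigma'^{\otimes k}}$. The field $\tilde b$ is centred and independent of $S'$. At each point $(z_1,\dots,z_k)$ we thus have
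\begin{align*}
|Q_kw_i|^2&=\big|\bE\big[\tilde b(z_i)(S^2-S'^2)\big]\big|^2\\
&\le\bE\big[|\tilde b(z_i)|^2(S-S')^2\big]\,\bE(S+S')^2\le4Q_k\,\bE\big[|\tilde b(z_i)|^2(S-S')^2\big].
\end{align*}
Divide by $Q_k$ and integrate over $B_*^k$. By \eqref{hell},
\[
\|w_i\|^2_{L^2(Q_k)}\le4k\,\bE\Big[\|\tilde b\|_{L^\infty(B_*)}^2H(\sigma,\sigma')^2\Big]\lesssim k\ep^2\omega(\ep)^2 .
\]
The last bound uses the Cauchy--Schwarz inequality, \eqref{btilde}, and Lemma \ref{conc} for both $\sigma$ and $\sigma'$.

Let $e(t)=\sup_{s\le t}W_2(Q_1^s,\rho^s)$. By \eqref{Kbounds}, $|\cK[Q_1-\rho](s)|\le Le(s)$. Lemma \ref{prop}, applied to the field $(b(z_i))_{i\le k}$, gives a constant $A\lesssim1$ such that
\begin{equation}\label{close}
W_2(Q_k^t,(\rho^t)^{\otimes k})\le\int_0^te^{2L(t-s)}\big(\sqrt k\,Le(s)+Ak\ep\,\omega(\ep)\big)ds .
\end{equation}
Take $k=1$. The right side is nondecreasing in $t$, so it bounds $e(t)$. Gr\"onwall's lemma, applied to $e^{-2Lt}e(t)$, gives $e(T)\le ATe^{3LT}\ep\,\omega(\ep)$. Inserting this in \eqref{close} proves the claim for every $k$.
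\end{proof}

\section{Hydrodynamic limit and optimality of the rates}\label{sechydro}

\begin{proof}[Proof of Corollary \ref{euler}]
As observed in \cite{NP}, the monokinetic form is preserved. Indeed, let $X^t$ be the flow of $u$, so that $\mu^t=X^t\#\mu^{in}$. By the equation for $u$, the curves $(X^t(x),u^t(X^t(x)))$, $x\in\supp\mu^{in}$, are characteristics of $(V)$ for the measure $\mu^t(x)\delta(v-u^t(x))$. By uniqueness this measure is $\rho^t$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In (i)--(iii) the system is linear, in the spirit of the Gaussian example of \cite{La}. Let $a=e^{-t}$ and $\langle v\rangle=\frac1N\sum_jv_j(0)$. Then
\begin{equation}\label{linear}
v_i(t)=av_i(0)+(1-a)\langle v\rangle,\qquad x_i(t)=x_i(0)+(1-a)v_i(0)+(t-1+a)\langle v\rangle .
\end{equation}
The characteristics of $(V)$ are obtained by replacing $\langle v\rangle$ with its expectation.

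\smallskip
(i) Choose a component $\nu$ of the velocity with initial variance $\varsigma^2>0$. The function $k^{-1/2}\sum_{i\le k}\nu_i$ is $1$-Lipschitz on $\bR^{2dk}$. By \eqref{linear}, its variance is $\varsigma^2a^2$ under $(\rho^t)^{\otimes k}$ and $\varsigma^2(a^2+(1-a^2)k/N)$ under $\rho^t_{N;k}$. The standard deviation is $1$-Lipschitz with respect to $W_2$. Hence
\[
W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})\ge\varsigma\Big(\sqrt{a^2+(1-a^2)k/N}-a\Big)\ge\frac{\varsigma(1-a^2)}2\,\frac kN .
\]

(ii) Let $\nu$ be the first component of $v$. Let $\rhoi$ be the product of the density $f(\nu)=c_s(1-\nu^2)^{2s-1}\mathbf 1_{|\nu|<1}$ and a smooth compactly supported density in the other variables. Treating separately the points within $2\ep$ of $\pm1$, we get for $|y|\le\ep\le1/2$
\[
\|\sqrt f(\cdot-y)-\sqrt f\|_{L^2}^2\le C\int_0^{3\ep}r^{2s-1}dr+C\ep^2\int_\ep^1r^{2s-3}dr\le C\ep^{2s}.
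\]
Thus $\omega(\ep)=O(\ep^s)$.

Under $\rho^t$ we have $\nu\le a$. Let $\ep=N^{-1/2}$, and consider the events
\[
\nu_1(0)\ge1-(1-a)\ep/2,\qquad\sum_{j\ge2}\nu_j(0)\ge\sqrt N .
\]
They are independent. The first has probability at least $c\ep^{2s}$. By the central limit theorem, the second has probability at least $c$ for large $N$. On their intersection, \eqref{linear} gives $\nu_1(t)\ge a+(1-a)\ep/2$. Therefore
\[
W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})^2\ge k\,\bE(\nu_1(t)-a)_+^2\ge c\,k\,\ep^{2+2s}.
\]

(iii) Let $\mu^{in}$ be smooth, compactly supported and centred, and let $u^{in}(x)=x$. The Euler solution has velocity $u^t(x)=ax/(2-a)$. The $2$-Lipschitz map $(x,v)\mapsto(2-a)v-ax$ thus vanishes on $\supp\rho^t$. By \eqref{linear}, its value at $z_i(t)$ is $(2-2a-at)\langle v\rangle$, and $2-2a-at>0$ for $t>0$. Hence
\[
W_2(\rho^t_{N;k},(\rho^t)^{\otimes k})^2\ge\frac{k}{4N}(2-2a-at)^2\int|x|^2\mu^{in}(dx).
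\]

(iv) There is $x$ such that $\nabla\chi(x-x_1(0))$ has positive variance. Otherwise two distinct points of the spatial support would give a period of $\nabla\chi$, which is nonzero and compactly supported.

Evaluate \eqref{chem} at this $x$. The second term is the centred average of $N$ independent copies of $\int_0^tq_r(x-\bar x_1(t-r))dr$. After division by $t$, this variable converges uniformly to $\nabla\chi(x-x_1(0))$ as $t\to0$. So the second term has root mean square at least $ctN^{-1/2}$ for small $t$. Next, $x_i-\bar x_i$ is the time integral of $v_i-\bar v_i$, so Proposition \ref{strong} gives $\|x_i(s)-\bar x_i(s)\|_2\le CsN^{-1/2}$ for $s\le1$. The first term is therefore at most $Ct^2N^{-1/2}$ in root mean square, and the claim follows.
\end{proof}

\section{Existence, uniqueness and stability}\label{secexist}

\begin{proof}[Proof of Lemma \ref{flow}]
Let $\mathcal TY$ be the right side of \eqref{floweq}, for $Y$ continuous on $[0,T]\times\supp m$. By \eqref{Kbounds},
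\[
|\mathcal TY-\mathcal TY'|(t,y)\le5L\int_0^t\sup_{s'\le s,\ y'}|Y-Y'|(s',y')\,ds .
\]
So $\mathcal T$ is a contraction for the supremum norm with weight $e^{-10Lt}$. Its fixed point determines a $4L$-Lipschitz field, whose flow extends $Y$ to $\bR^n$.

(i) Let $M(t)=\sup\{|Y^s(y)|:s\le t,\ |y|\le2R\}$. Since $K_r(0)=0$,
\[
M(t)\le2R+\int_0^t\big(R+\|g\|_{L^\infty}+3LM(s)\big)ds .
\]
This gives the bound $R_1$ for $g=0$, and $R_*=(2R+TR+2TLR_1)e^{3LT}$ in general.

(ii) Let $e(t)=\sup\{|Y^s(y)-Y'^s(y)|:s\le t,\ |y|\le2R\}$. Then $W_1(Y^s\#m,Y'^s\#m')\le e^{4Ls}W_1(m,m')+e(s)$. Hence
\[
e(t)\le\int_0^t\Big(5Le(s)+Le^{4Ls}W_1(m,m')+\|(g-g')(s)\|_{L^\infty(B_*)}\Big)ds,
\]
and Gr\"onwall's lemma applies.

(iii) Take the supremum over $\supp m$, or over the labels. The same computation gives $e(t)\le\int_0^t(3Le(s)+e_0)ds$.
\end{proof}

Taking $g=0$, and for $m$ either $\rhoi$ or the initial empirical measure, we obtain existence and uniqueness for $(V)$ and $(P)$ under (S1) and (S2). The same holds for the truncated systems under (S3). It remains to remove the truncation.

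\begin{Prop}\label{rough}
Under (S3), the systems $(P)$ and $(V)$ have unique global solutions. On $[0,T]$, their trajectories and chemical gradients differ from those of the truncated systems by at most
\[
\sqrt{r_0}\,\exp\big(C(1+T)\sqrt{|\log r_0|}\big).
\]
\end{Prop}
\begin{proof}
The discarded force is bounded by $\eta\int_0^{r_0}\|q_r\|_{L^\infty}dr\le C\sqrt{r_0}$, where $q_r$ is the untruncated kernel. Consider any solution of the full system, or of a system truncated at $r_0'<r_0$. It solves the system truncated at $r_0$ up to an error $e_0=C\sqrt{r_0}$. Lemma \ref{flow}(iii), with $L=C\sqrt{|\log r_0|}$, gives the stated bound for the trajectories.

This bound tends to $0$ with $r_0$. So the full system has at most one solution, and the truncated trajectories converge uniformly. Their limit solves the full system by dominated convergence. By \eqref{duhamel} and \eqref{qbounds}, the chemical gradients differ by at most $C\sqrt{r_0}$ plus $C|\log r_0|$ times the distance between the trajectories.
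\end{proof}

\appendix
\section{Proof of Lemma \ref{stable}}\label{app}

Let $\tilde G(\by,y)=G(\by,y)-\int G(\by,y')\rhoi(dy')$. Then $|\tilde G|\le2M$, and changing one $y_j$ with $j\ne i$ changes $\tilde G(\by,y)$ by at most $2\beta$. We must bound $\frac1N\sum_j\tilde G(\by,y_j)$. The term $j=i$ contributes at most $2\|M\|_2/N$.

For $j\ne i$, let $\by^{j,y'}$ be $\by$ with $y_j$ replaced by $y'$, and set
\[
\Gamma_j=\int\tilde G(\by^{j,y'},y_j)\,\rhoi(dy').
\]
Write $\bE_j$ for integration in $y_j$ alone. Then
\[
|\Gamma_j-\tilde G(\by,y_j)|\le2\beta,\qquad\|\Gamma_j\|_2\le2\|M\|_2,\qquad\bE_j\Gamma_j=0 .
\]
For $l\notin\{i,j\}$ we also have $|\Gamma_j-\bE_l\Gamma_j|\le2\beta$.

Since $\bE_j\Gamma_j=\bE_l\Gamma_l=0$, the three variables $\bE_l\Gamma_j\cdot\Gamma_l$, $\ \Gamma_j\cdot\bE_j\Gamma_l$ and $\bE_l\Gamma_j\cdot\bE_j\Gamma_l$ have mean zero. Consequently
\[
|\bE[\Gamma_j\cdot\Gamma_l]|=\big|\bE\big[(\Gamma_j-\bE_l\Gamma_j)\cdot(\Gamma_l-\bE_j\Gamma_l)\big]\big|\le4\beta^2 .
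\]
It follows that $\|\frac1N\sum_{j\ne i}\Gamma_j\|_2^2\le4\|M\|_2^2/N+4\beta^2$. Collecting the terms,
\[
\Big\|\frac1N\sum_j\tilde G(\by,y_j)\Big\|_2\le\frac{2\|M\|_2}N+2\beta+\frac{2\|M\|_2}{\sqrt N}+2\beta\le4\beta+\frac{4\|M\|_2}{\sqrt N}.
\]
This proves the lemma.\qed

\end{document}
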